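\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ot}{\widetilde{\mathcal O}}
\newcommand{\heading}[1]{\begin{center}\section{-\hspace{5mm}#1}\end{center}}
\title{A short proof of the Montgomery-Hooley theorem\\ for the $k$-fold divisor function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Parry found an asymptotic formula for the variance of the $k$-fold divisor function in arithmetic progressions, averaged over the moduli and with sharp cut-offs. We give a short proof based on finite Ramanujan expansions. It needs no Farey dissection, no large sieve and no result on the distribution of $d_k(n)$ in progressions. It also improves one of the error terms when $k>2$ and corrects two details of the statement.
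\end{abstract}

\heading{Introduction}

Fix an integer $k\geq2$ and let $d_k(n)$ count the ways of writing $n$ as an ordered product of $k$ natural numbers, so that its Dirichlet series is $\zeta(s)^k$. The expected sum of $d_k(n)$ over the $n\leq x$ in the class $a$ modulo $q$ is
\begin{equation}\label{f}
\frac{xf_x(q,a)}{q}=\frac1{\phi(q/(q,a))}\Res_{s=1}\Bigg\{\frac{x^s}{s}\sum_{(n,q)=(a,q)}\frac{d_k(n)}{n^s}\Bigg\}.
\end{equation}
For large $q$ the true sum should usually differ from this by about $\sqrt{x/q}$, and one can test that by evaluating
\[ V(x,Q)=\sum_{q\leq Q}\sum_{a=1}^q|E_x(q,a)|^2,\qquad E_x(q,a)=\sum_{\substack{n\leq x\\ n\equiv a\,(q)}}d_k(n)-\frac{xf_x(q,a)}q.\]

For $k=2$ this was done by Motohashi \cite{mot} when $Q=x$, and by Pongsriiam and Vaughan \cite{pv} for a wide range of $Q$. For general $k$, Rodgers and Soundararajan \cite{rs} evaluated a smoothed variance (see \cite{sz} for a recent automorphic analogue), while de la Bret\`eche and Fiorilli \cite{bf} worked with a different main term. The problem as posed above was solved for all $k$ by Parry \cite{parry}, whose proof is the only one we know of. It obtains estimates for $d_k(n)$ in progressions by induction on $k$, combines them with the large sieve, and feeds them into the circle method of Goldston and Vaughan \cite{gv}. A second, long induction then factorises the Dirichlet series behind the main term. Our purpose is to give a direct proof.

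The statement involves two exponents. Write $K=(k-1)^2$ and let $\mathfrak c\in(1/2,1)$ be such that
\begin{equation}\label{c}
\int_{|t|\geq1}\frac{|\zeta(\sigma+it)|^{K}}{|t|^{3/2+\mathfrak c}}\,dt\ll1\qquad\text{uniformly for }\sigma\geq\mathfrak c.
\end{equation}
By the convexity bound this holds whenever $\mathfrak c>1-3/(K+2)$. For $k\leq4$ it holds for every $\mathfrak c>1/2$, since when $k=4$ the fourth moment and Weyl's bound give $\int_T^{2T}|\zeta(\sigma+it)|^9dt\ll T^{11/6+\epsilon}$. Let $\mathfrak d\in(0,1)$ be such that
\begin{equation}\label{d}
\sum_{n\leq x}d_k(n)^2=xP_0(\log x)+\mathcal O\left(x^{1-\mathfrak d+\epsilon}\right)
\end{equation}
with $P_0$ a polynomial of degree $k^2-1$. It is classical that such a $\mathfrak d$ exists.

\begin{theorem}\label{main}
There is a polynomial $P(\cdot,\cdot)$ of degree $\leq k^2-1$ such that for $x\geq2$ and $1\leq Q\leq x$
\[ V(x,Q)=xQP(\log x,\log Q)+\mathcal O\left(Q^2\left(\frac xQ\right)^{\mathfrak c}(\log x)^{2k-2}+x^{2-1/k+\epsilon}+Qx^{1-\mathfrak d+\epsilon}\right).\]
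\end{theorem}

This is Theorem 1 of \cite{parry}, whose main term is identified with \eqref{f} in the proof of Lemma 1 (C) there. Our second error term agrees with Parry's for $k=2$ and is smaller than his $x^{2-4/(6k-3)+\epsilon}$ for $k>2$. In the first error term we have had to correct two details of the arXiv text.

First, the logarithm is not printed in \cite{parry}, where the proof suppresses factors $x^\epsilon$ and $\log x$ throughout. Without some such factor the formula is false, by Theorem \ref{sharp} (A) below.

Second, the hypothesis in \cite{parry} has the power $k(k-2)=K-1$, of $\zeta$ and its derivatives, where \eqref{c} has $K$. This is because one zeta factor produced by the proof of Lemma 6 there is missing from its statement. In the simplest case of that lemma the series is $\sum\phi(q)q^{-1-s}=\zeta(s)/\zeta(s+1)$, which has a pole, although the lemma assigns it no zeta factor. So that argument also needs the power $K$. The change makes no difference for $k\leq4$. For larger $k$ it makes none in the range $\mathfrak c>1-1/(K-1)$ exhibited in \cite{parry}, which lies inside our unconditional range. For $k\geq5$ and $\mathfrak c\leq1-3/(K+2)$ we do not claim the version with $K-1$. By Theorem \ref{sharp} (B), that version would turn a bound for the $(K-1)$th moment of $\zeta$ into a pointwise bound, with the same exponent, for its $K$th power.

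Formulas of this type go back to the work of Montgomery \cite{mont} and Hooley \cite{hooley} on primes; see Harper \cite{harper} for an elementary treatment of certain general sequences. We keep Hooley's switch to the complementary divisor and his use of a Mellin transform, and we start from the same Fourier integral as \cite{gv} and \cite{parry}. Regarding $d_k$ as a type I sum of level $x^{1-1/k}$ is an old device (compare \cite{cl}), and finite Ramanujan expansions are applied to shifted convolutions in \cite{cms}; truncated versions appear in \cite{bf}.

Three observations shorten the proof. The exponential sum of a type I function is an exact sum of one term for each fraction, and at any point all the terms but one are small in total; this replaces the arc analysis. The unwanted terms of size $x^2$ cancel identically. Finally, a harmless change to the local densities lets us read off the Dirichlet series of the main term from its Euler factors.

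The following supports the two corrections and is not used in proving Theorem \ref{main}.

\begin{theorem}\label{sharp}
Let $P$ be any polynomial and put $\mathcal E(x,Q)=V(x,Q)-xQP(\log x,\log Q)$.

(A) There is a sequence of pairs $(x,Q)$ with $Q\geq1$, $x/Q\to\infty$ and $|\mathcal E(x,Q)|/x^2\to\infty$.

(B) Let $\mathfrak c\in(1/2,1)$ and $\kappa>0$ be arbitrary. If $\mathcal E(x,Q)\ll_\epsilon x^\epsilon Q^2(x/Q)^{\mathfrak c}+x^{2-\kappa}$ for $1\leq Q=o(x)$, then $\zeta(\mathfrak c+it)^K\ll_\epsilon|t|^{3/2+\mathfrak c+\epsilon}$ for $|t|\geq1$.
\end{theorem}

\heading{Lemmas}

Throughout, $x$ is large, $s=\sigma+i\tau$, $c_r(n)$ is Ramanujan's sum and
\[ U=x^{1-1/k}\geq\sqrt x.\]
Implied constants may depend on $k,\mathfrak c,\mathfrak d,\epsilon$. We write $A\lesssim B$ or $A=\Ot(B)$ if $A\ll x^\epsilon B$ for every $\epsilon>0$. Besides the standard bounds for $\zeta$ and $\Gamma$, we quote only Piltz's elementary estimate \cite[Section 12.1]{titch}
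\begin{equation}\label{piltz}
\sum_{n\leq y}d_k(n)=\Res_{s=1}\left\{\frac{\zeta(s)^ky^s}{s}\right\}+\mathcal O\left(y^{1-1/k+\epsilon}\right).
\end{equation}
For $\epsilon<1/k$ this holds for all $y>0$, being trivial when $y<1$.

We begin with the local densities. Define $G_r$, $g_r$ and $M_r$ by
\begin{gather*}
\sum_{n=1}^\infty\frac{d_k(n)c_r(n)}{n^s}=\phi(r)\zeta(s)^kG_r(s),\\
g_r(t)=\Res_{s=1}\left\{\zeta(s)^kG_r(s)t^{s-1}\right\},\qquad M_r(X)=\int_0^Xg_r(t)\,dt.
\end{gather*}

\begin{lemma}\label{local}
(A) $G_r(s)$ is multiplicative in $r$ and holomorphic for $\sigma>0$. For $|u|\leq1/2$ and primes $p$
\[ G_r(1+u)\ll r^{\epsilon-1+|u|},\qquad G_p(1+u)=\frac{kp^{-u}-1}{p}+\mathcal O\left(p^{-2+2|u|}\right).\]
Further, $g_r(t)$ is a polynomial in $\log t$ of degree $\leq k-1$ with coefficients $\ll r^{\epsilon-1}$.

(B) Uniformly for $r\geq1$ and $0<X\leq x$
\[ \frac1{\phi(r)}\sum_{n\leq X}d_k(n)c_r(n)=M_r(X)+\Ot(U).\]

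(C) We have $xf_x(q,a)=\sum_{r|q}c_r(a)M_r(x)$.
\end{lemma}

\begin{proof}
\textbf{(A)} The sum $c_{p^\nu}(n)$ is $\phi(p^\nu)$ if $p^\nu|n$, is $-p^{\nu-1}$ if $p^{\nu-1}\|n$, and is otherwise zero. So $G_r$ is the product over $p^\nu\|r$ of
\[ G_{p^\nu}(s)=(1-p^{-s})^k\Bigg(\sum_{j\geq\nu}\frac{d_k(p^j)}{p^{js}}-\frac{d_k(p^{\nu-1})}{(p-1)p^{(\nu-1)s}}\Bigg).\]
In particular $G_p(s)=1-\frac p{p-1}(1-p^{-s})^k$, which gives the estimate for $G_p$. Write $G_r(s)=\sum_mb_r(m)m^{-s}$. For $1/2\leq\sigma\leq1$, the inequality $d_k(p^{\nu+j})\leq d_k(p^\nu)d_k(p^j)$ shows that the series for $G_{p^\nu}$, taken with absolute values, is $\ll d_k(p^\nu)p^{-\nu\sigma}$. Hence
\begin{equation}\label{b}
\sum_m|b_r(m)|m^{-\sigma}\ll r^{\epsilon-\sigma}\qquad(1/2\leq\sigma\leq1).
\end{equation}
The left side decreases with $\sigma$, so the bound for $G_r(1+u)$ follows. Cauchy's estimates on $|u|=\epsilon$ then give the claim about $g_r$.

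\textbf{(B)} The function $d_kc_r/\phi(r)$ is the Dirichlet convolution of $b_r$ and $d_k$. Multiply \eqref{piltz} with $y=X/m$ by $b_r(m)$ and sum over all $m$. The residues add up to $M_r(X)$, and by \eqref{b} the errors add up to $\mathcal O(X^{1-1/k+\epsilon})$.

\textbf{(C)} Averaging $\one_{n\equiv ha\,(q)}=q^{-1}\sum_{r|q}c_r(n-ha)$ over the units $h$ modulo $q$ gives
\[ \frac{\one_{(n,q)=(a,q)}}{\phi(q/(q,a))}=\frac1q\sum_{r|q}\frac{c_r(a)c_r(n)}{\phi(r)}.\]
Insert this in \eqref{f}.
\end{proof}

Say that a function $F$ on $\mathbb Z$ is of \emph{type I} if it is given in the form
\[ F(n)=\sum_j\one_{m_j|n}\one_{I_j}(n),\]
where the $I_j$ are subintervals of $(0,x]$, the moduli satisfy $m_j\leq U$, and each modulus occurs $\Ot(1)$ times. Then $F(n)\lesssim1$. Since $m\one_{m|n}=\sum_{r|m}c_r(n)$, we have the finite Ramanujan expansion
\[ F(n)=\sum_{r\leq U}F_r(n)c_r(n),\qquad\text{where}\qquad F_r(t)=\sum_{j:\,r|m_j}\frac{\one_{I_j}(t)}{m_j}\quad(t\in\mathbb R).\]
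Note that
\begin{equation}\label{weight}
F_r\text{ is a positive combination of indicators of intervals, of total weight }\lesssim1/r.
\end{equation}

\begin{lemma}\label{type}
The restriction $D$ of $d_k$ to $(0,x]$ is of type I. For $r\leq U$ and any interval $I\subseteq(0,x]$
\[ \sum_{n\in I}D_r(n)=\int_Ig_r(t)\,dt+\Ot(U).\]
\end{lemma}

\begin{proof}
In a factorisation $n=u_1\cdots u_k\leq x$ let $u_l$ be the first of the largest factors. The others have product $m\leq n^{1-1/k}\leq U$. If we fix $l$ and these other factors, then $n$ runs once through the multiples of $m$ in an interval. Each $m$ arises at most $kd_{k-1}(m)$ times, so $D$ is of type I.

Next, if an interval $J$ contains $N$ integers then $c_r(n)=\sum_{d|(r,n)}\mu(r/d)d$ gives
\[ \sum_{n\in J,\ m|n}c_r(n)=\frac Nm\sum_{d|r}\mu(r/d)(d,m)+\mathcal O(r^{1+\epsilon})=\phi(r)\one_{r|m}\frac Nm+\mathcal O(r^{1+\epsilon}).\]
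The last step is M\"obius inversion of $(d,m)=\sum_{e|d}\phi(e)\one_{e|m}$. Take $J=I\cap I_j$ and $m=m_j$, and sum over the $\Ot(U)$ terms of $D$. This gives
\[ \frac1{\phi(r)}\sum_{n\in I}d_k(n)c_r(n)=\sum_{n\in I}D_r(n)+\Ot(U),\]
which we compare with Lemma \ref{local} (B).
\end{proof}

The next lemma does the work of the circle method.

\begin{lemma}\label{triple}
If $F$ and $T$ are of type I then
\[ \sum_{m,n}F(m)F(n)T(n-m)=\sum_{r\leq U}\phi(r)\sum_{m,n}F_r(m)F_r(n)T_r(n-m)+\Ot(xU).\]
\end{lemma}

\begin{proof}
Write $\widehat F(\theta)=\sum_nF(n)e(n\theta)$. Let $\alpha=b/r$ run over the reduced fractions modulo $1$ with $r\leq U$, and put $A_\alpha=\widehat{F_r}(\theta-\alpha)$ and $B_\alpha=\widehat{T_r}(\theta-\alpha)$. Then $\widehat F=\sum_\alpha A_\alpha$ and $\widehat T=\sum_\alpha B_\alpha$. By orthogonality, the difference between the two sums in the lemma is
\begin{equation}\label{diff}
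\int_0^1\Big(|\widehat F|^2\widehat T-\sum_\alpha|A_\alpha|^2B_\alpha\Big)d\theta.
\end{equation}
From \eqref{weight} and the bound for a geometric sum,
\[ A_\alpha,B_\alpha\lesssim w_\alpha:=r^{-1}\min\left(x,\|\theta-\alpha\|^{-1}\right).\]

Fix $\theta$ and let $\alpha_0=b_0/r_0$ be a fraction for which $w_\alpha$ is largest. Any other $\alpha$ has
\[ 1\leq rr_0\|\alpha-\alpha_0\|\leq rr_0\left(\|\theta-\alpha\|+\|\theta-\alpha_0\|\right)\leq\frac{r_0}{w_\alpha}+\frac r{w_{\alpha_0}}\leq\frac{2U}{w_\alpha},\]
so $w_\alpha\leq2U$. The fractions with $R/2<r\leq R$ are $R^{-2}$-spaced. At most two of them satisfy $\|\theta-\alpha\|<R^{-2}$, and the $w_\alpha$ of the rest sum to $\ll R^{-1}\sum_{j\leq R^2}R^2/j\ll R\log2R$. Summing over $R=U,U/2,\dots$ we get
\[ \sum_{\alpha\neq\alpha_0}w_\alpha\lesssim U.\]
Thus $\widehat F=A_{\alpha_0}+\Ot(U)$ and $\widehat T=B_{\alpha_0}+\Ot(U)$, and the integrand in \eqref{diff} is
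\begin{multline*}
\left(|\widehat F|^2-|A_{\alpha_0}|^2\right)\widehat T+|A_{\alpha_0}|^2\left(\widehat T-B_{\alpha_0}\right)-\sum_{\alpha\neq\alpha_0}|A_\alpha|^2B_\alpha\\
\lesssim U\Big(|\widehat F|^2+|\widehat T|^2+\sum_\alpha w_\alpha^2\Big).
\end{multline*}
The last bracket has integral $\lesssim x$, by Parseval's identity and $\int_0^1w_\alpha^2\,d\theta\ll x/r^2$.
\end{proof}

The two remaining lemmas concern the main term. Since $g_r$ depends only on $G_r(1+u)$ modulo $u^k$, we may alter $G_r$ so as to make its Euler product easy to handle.

\begin{lemma}\label{euler}
Let $\mathfrak c\in(1/2,1)$. There are $\omega_1,\dots,\omega_{k-1}\in\mathbb C$ and holomorphic functions $G_r^*(u)$, with $G_r^*(0)=G_r(1)$, such that the following hold for all small enough $\delta>0$.

(A) $\displaystyle g_r(t)=\frac1{2\pi i}\oint_{|u|=\delta}\zeta(1+u)^kG_r^*(u)t^u\,du$.

(B) For $|u|,|v|\leq\delta$ and $\sigma\geq3/2$ we have, with absolute and uniform convergence,
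\[ Z(s,u,v):=\sum_{r=1}^\infty\frac{\phi(r)G_r^*(u)G_r^*(v)}{r^{s-1}}=\lambda(s,u,v)\prod_{j,l=1}^{k-1}\zeta(s+\omega_ju+\omega_lv).\]
Here $\lambda$ is an Euler product converging absolutely and uniformly for $\sigma\geq\mathfrak c$, and so is holomorphic and bounded there.
\end{lemma}

\begin{proof}
By Newton's identities the first $k-1$ power sums of $k-1$ complex numbers can be prescribed freely. Choose the $\omega_j$ so that $\sum_j\omega_j^n=k$ for $1\leq n\leq k-1$. Then
\[ \Delta_p(u):=\sum_jp^{-\omega_ju}-kp^{-u}+1\]
has a zero of order at least $k$ at $u=0$. Define $G_r^*$ multiplicatively by
\[ G_p^*(u)=G_p(1+u)+\Delta_p(u)/p,\qquad G_{p^\nu}^*(u)=G_{p^\nu}(1+u)\quad(\nu\geq2).\]
Then $G_r^*(u)\equiv G_r(1+u)$ modulo $u^k$, which gives (A). By Lemma \ref{local} (A),
\[ G_p^*(u)=p^{-1}\sum_jp^{-\omega_ju}+\mathcal O\left(p^{-2+2\delta}\right)\qquad\text{and}\qquad G_r^*(u)\ll r^{\epsilon-1+\mathcal O(\delta)}.\]
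So the series for $Z$ converges as stated, and for $\sigma\geq\mathfrak c$ its Euler factor at $p$ is
\[ 1+\sum_{j,l}p^{-s-\omega_ju-\omega_lv}+\mathcal O\left(p^{-2\mathfrak c+\epsilon+\mathcal O(\delta)}\right).\]
Multiplying by $\prod_{j,l}(1-p^{-s-\omega_ju-\omega_lv})$ removes the sum over $j,l$. As $2\mathfrak c>1$, (B) follows.
\end{proof}

Write $H(y)=\sum_{n\leq y}1/n$ and $\rho(y)=H(y)-\log y-\gamma$, where $\gamma$ is Euler's constant. From now on $\iint$ denotes integration over $0<t'<t<x$. For fixed $0<\eta<1$ we have, using Lemma \ref{local} (A) for the second bound,
\begin{equation}\label{rho}
\rho(y)\ll y^{-\eta}\quad(y>0),\qquad\sum_{r=1}^\infty\iint\left(\frac r{t-t'}\right)^\eta|g_r(t)g_r(t')|\,dt'dt\ll x^{2-\eta}(\log x)^{2k-2}.
\end{equation}
We may therefore define, for all $Q>0$,
\begin{equation}\label{W}
W(x,Q)=\sum_{r=1}^\infty\frac{\phi(r)}r\iint\rho\left(\frac{t-t'}{rQ}\right)g_r(t)g_r(t')\,dt'dt.
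\end{equation}

\begin{lemma}\label{mellin}
Assume \eqref{c}. There is a polynomial $P$ of degree $\leq k^2-1$ such that for $1\leq Q\leq x$
\[ W(x,Q)=xQP(\log x,\log Q)+\mathcal O\left(Q^2(x/Q)^{\mathfrak c}(\log x)^{2k-2}\right).\]
\end{lemma}

\begin{proof}
For $\Re z>0$ we have $\int_1^\infty\rho(y)y^{-z-1}dy=\zeta(1+z)/z-1/z^2-\gamma/z$, and this persists for $\Re z>-1$. For $\Re z<0$ the integral over $(0,1)$ is $1/z^2+\gamma/z$. Hence
\begin{equation}\label{rhomellin}
\int_0^\infty\rho(y)y^{1-s}\,dy=\frac{\zeta(s-1)}{s-2}\qquad(1<\sigma<2).
\end{equation}
By \eqref{rho} and dominated convergence, $W$ is continuous in $Q$, and for $\sigma=3/2$
\[ \int_0^\infty W(x,Q)Q^{s-3}\,dQ=\frac{\zeta(s-1)}{s-2}\sum_{r=1}^\infty\frac{\phi(r)}{r^{s-1}}\iint(t-t')^{s-2}g_r(t)g_r(t')\,dt'dt\]
with absolute convergence. Insert Lemma \ref{euler} (A) twice, with $\delta=1/\log x$, and use the beta integral
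\[ \iint(t-t')^{s-2}t^ut'^v\,dt'dt=\frac{x^{s+u+v}}{s+u+v}\cdot\frac{\Gamma(s-1)\Gamma(1+v)}{\Gamma(s+v)}.\]
Mellin inversion, which \eqref{decay} below justifies, gives
\[ W(x,Q)=\frac1{(2\pi i)^3}\oint_{|u|=\delta}\oint_{|v|=\delta}\int_{\sigma=3/2}\Psi(s,u,v)\,x^{s+u+v}Q^{2-s}\,ds\,dv\,du,\]
where
\[ \Psi(s,u,v)=\zeta(1+u)^k\zeta(1+v)^kZ(s,u,v)\frac{\zeta(s-1)\Gamma(s-1)\Gamma(1+v)}{(s-2)(s+u+v)\Gamma(s+v)}.\]

Put $C=1+2\max|\omega_j|$ and $\sigma_0=\mathfrak c+C\delta$, and suppose that $\sigma_0\leq\sigma\leq3/2$ and $|\tau|\geq2$. The functional equation and convexity give $\zeta(s-1)\ll|\tau|^{3/2-\sigma_0}$, and Stirling's formula gives $\Gamma(s-1)/\Gamma(s+v)\ll|\tau|^{\delta-1}$. So by Lemma \ref{euler} (B)
\[ \Psi\ll\delta^{-2k}|\tau|^{-3/2-\mathfrak c}\sum_{j,l}|\zeta(s+\omega_ju+\omega_lv)|^K.\]
Each argument of $\zeta$ here has real part at least $\mathfrak c$, so \eqref{c} gives
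\begin{equation}\label{decay}
\int_{|\tau|\geq2}|\Psi|\,d\tau\ll\delta^{-2k}\qquad\text{uniformly for }\sigma_0\leq\sigma\leq3/2.
\end{equation}
Integrating this over $\sigma$ shows that, for fixed $u,v$, the horizontal integrals tend to zero along a sequence of heights. We may therefore move the $s$-integral to $\sigma=\sigma_0$. On that line $x^{s+u+v}Q^{2-s}\ll Q^2(x/Q)^{\mathfrak c}$, and $\Psi\ll\delta^{-2k}$ for $|\tau|\leq2$. The two circles have length $\ll\delta$, so the new line contributes $\ll\delta^{2-2k}Q^2(x/Q)^{\mathfrak c}$, the stated error.

The poles crossed are $s=1$ and $s=1-\omega_ju-\omega_lv$, all of which lie at least $\delta$ inside the circle $|s-1|=C\delta$. Write $x^{s+u+v}Q^{2-s}=xQ\,x^{u+v}(x/Q)^{s-1}$ and expand the exponentials. The poles then contribute
\[ xQ\sum_{a,b\geq0}\frac{(\log x)^a(\log(x/Q))^b}{a!\,b!\,(2\pi i)^3}\oint_{|u|=\delta}\oint_{|v|=\delta}\oint_{|s-1|=C\delta}\Psi\cdot(u+v)^a(s-1)^b\,ds\,dv\,du.\]
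The function $\Psi$ is holomorphic on these tori for all small $\delta$, so by Cauchy's theorem each triple integral is independent of $\delta$. On the torus $\Psi\ll\delta^{-2k-K-1}=\delta^{-k^2-2}$, so the integral is $\ll_{a,b}\delta^{a+b+1-k^2}$. Letting $\delta\to0$ shows that it vanishes unless $a+b\leq k^2-1$.
\end{proof}

\heading{Proof of Theorem \ref{main}}

Put $Y=\sqrt x$. We may assume $Y\leq Q\leq x$. Indeed, the case $Q=Y$ gives $V(x,Y)\lesssim xU$, and for smaller $Q$ both $V(x,Q)\leq V(x,Y)$ and the main term are then $\lesssim xU=x^{2-1/k}$.

For $r,r'|q$ we have $\sum_{a=1}^qc_r(a)c_{r'}(a)=q\phi(r)\one_{r=r'}$. So by Lemma \ref{local} (C)
\[ \sum_{a=1}^q|E_x(q,a)|^2=\sum_{m\equiv n\,(q)}D(m)D(n)-\frac1q\sum_{r|q}M_r(x)\Big(2\sum_{n\leq x}d_k(n)c_r(n)-\phi(r)M_r(x)\Big).\]
By Lemma \ref{local} the bracket is $\phi(r)M_r(x)+\Ot(rU)$, and $M_r(x)\lesssim x/r$. Summing over $q\leq Q$ and separating the terms $m=n$, we get
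\begin{equation}\label{open}
V(x,Q)=Q\sum_{n\leq x}d_k(n)^2+2\sum_{m,n}D(m)D(n)T(n-m)-\sum_r\frac{\phi(r)}rH\left(\frac Qr\right)M_r(x)^2+\Ot(xU).
\end{equation}
Here $T(h)$ is the number of divisors $q\leq Q$ of $h$ when $0<h\leq x$, and is zero otherwise.

Replacing each divisor $q>Y$ by its complement $l=h/q$ gives
\[ T(h)=\sum_{q\leq Y}\one_{q|h}+\sum_{l\leq Y}\one_{l|h}\one_{lY<h\leq lQ}\qquad(0<h\leq x).\]
So $T$ is of type I. For every $r\geq1$ and all but finitely many real $h\in(0,x]$,
\begin{equation}\label{Tr}
rT_r(h)=H\left(\frac Yr\right)+H\left(\frac h{rY}\right)-H\left(\frac h{rQ}\right).
\end{equation}

Apply Lemma \ref{triple} to the double sum in \eqref{open}. By \eqref{weight} for $T_r$ and Lemma \ref{type},
\[ \sum_nD_r(n)T_r(n-m)=\int_0^xg_r(t)T_r(t-m)\,dt+\Ot(U/r),\]
and the sum over $m$ can be treated in the same way for each fixed $t$. Since $\sum_mD_r(m)$ and $\int_0^x|g_r|$ are $\lesssim x/r$, this gives
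\[ \sum_{m,n}D_r(m)D_r(n)T_r(n-m)=\iint T_r(t-t')g_r(t)g_r(t')\,dt'dt+\Ot(xU/r^2).\]
After multiplication by $\phi(r)$, these errors sum over $r\leq U$ to $\Ot(xU)$. Also $T_r=0$ for $r>U$, and $M_r(x)^2=2\iint g_r(t)g_r(t')\,dt'dt$. So by \eqref{Tr}, with $h=t-t'$, the second and third terms of \eqref{open} together equal
\[ 2\sum_{r=1}^\infty\frac{\phi(r)}r\iint\left\{H\Big(\frac Yr\Big)+H\Big(\frac h{rY}\Big)-H\Big(\frac Qr\Big)-H\Big(\frac h{rQ}\Big)\right\}g_r(t)g_r(t')\,dt'dt+\Ot(xU).\]

In the braces we may replace $H$ by $\rho$, because the logarithms and Euler's constants cancel. The first three arguments are all at least $h/(rY)$. So by \eqref{rho} with $\eta=1-\epsilon$, the first three terms contribute $\lesssim xY\leq xU$. The fourth contributes $-2W(x,Q)$. We have shown that
\begin{equation}\label{exact}
V(x,Q)=Q\sum_{n\leq x}d_k(n)^2-2W(x,Q)+\mathcal O\left(x^{2-1/k+\epsilon}\right)\qquad(\sqrt x\leq Q\leq x),
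\end{equation}
and Theorem \ref{main} follows from \eqref{d} and Lemma \ref{mellin}.\qed

\heading{Proof of Theorem \ref{sharp}}

Put $y=x/Q$ and replace $t,t'$ by $Qt,Qt'$ in \eqref{W}. For fixed $y$ we see that $W/Q^2$ is a polynomial in $\log Q$. The coefficient of $(\log t)^{k-1}$ in $g_r(t)$ is $G_r(1)/(k-1)!$, so that of $(\log Q)^{2k-2}$ in $W/Q^2$ is $\Phi(y)/(k-1)!^2$, where
\[ \Phi(y)=\sum_{r=1}^\infty\frac{\phi(r)}rG_r(1)^2\int_0^y(y-h)\rho(h/r)\,dh.\]
By \eqref{exact} and \eqref{d} there is therefore a $\kappa'>0$ such that
\begin{equation}\label{Pi}
\mathcal E(x,Q)/Q^2=\Pi_y(\log Q)+\mathcal O\left(y^2Q^{-\kappa'}\right)\qquad(Q\geq y\geq1).
\end{equation}
Here $\Pi_y$ is a polynomial of degree at most some fixed $N$. Its coefficient of $(\log Q)^{2k-2}$ is a non-zero constant times $\Phi(y)-yP_1(\log y)$, for a fixed polynomial $P_1$.

\textbf{(A)} Away from the integers $\Phi''(y)=\sum_r\phi(r)r^{-1}G_r(1)^2\rho(y/r)$. This series converges locally uniformly, all jumps of its terms are upward, and the term $r=1$ jumps at every positive integer. So $\Phi$ is not smooth on any half-line, and there are arbitrarily large $y$ with $\Phi(y)\neq yP_1(\log y)$. For each such $y$ the polynomial $\Pi_y$ is not constant, so \eqref{Pi} shows that $|\mathcal E|/x^2\to\infty$ as $Q\to\infty$. Taking $Q$ large enough for each of these $y$ gives the required sequence.

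\textbf{(B)} Take $Q=y^j$ for $N+1$ fixed, sufficiently large integers $j$. The hypothesis and \eqref{Pi} give $\Pi_y(j\log y)\ll y^{\mathfrak c+\epsilon}$ for each of them, so by Lagrange interpolation
\[ \Phi(y)=yP_1(\log y)+\mathcal O\left(y^{\mathfrak c+\epsilon}\right)\qquad(y\geq1).\]
Also $\Phi(y)\ll y^{2-\epsilon}$ for $y\leq1$, by \eqref{rho}. Hence $\int_0^\infty\Phi(y)y^{-s-1}dy$ continues meromorphically from $1<\sigma<2$ to $\mathfrak c<\sigma<2$, and is bounded on each vertical line with $\mathfrak c<\sigma<1$. By \eqref{rhomellin} and Lemma \ref{euler} it equals
\[ \frac{\lambda(s,0,0)\zeta(s)^K\zeta(s-1)}{s(s-1)(s-2)}.\]
On those lines the functional equation gives $|\zeta(s-1)|\gg|\tau|^{3/2-\sigma}$ for $|\tau|\geq1$. The Euler product $\lambda(s,0,0)$ converges absolutely, and each of its factors is holomorphic, periodic in $\tau$ and not identically zero. So $|\lambda(s,0,0)|\gg_\sigma1$ on all but countably many of the lines, and on these $\zeta(s)^K\ll|\tau|^{3/2+\sigma}$. Since the order of growth of $\zeta$ on vertical lines is a continuous function of $\sigma$ \cite[Section 5.1]{titch}, we may let $\sigma$ decrease to $\mathfrak c$.\qed

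\begin{thebibliography}{99}
\bibitem{bf}
R. de la Bret\`eche and D. Fiorilli - \emph{Major arcs and moments of arithmetical sequences} - American Journal of Mathematics, 142 (2020)
\bibitem{cl}
G. Coppola and M. Laporta - \emph{A note on the exponential sums of the localized divisor functions} - arXiv:1512.01128
\bibitem{cms}
G. Coppola, M. Ram Murty and B. Saha - \emph{Finite Ramanujan expansions and shifted convolution sums of arithmetical functions} - arXiv:1612.03136
\bibitem{gv}
D. A. Goldston and R. C. Vaughan - \emph{On the Montgomery-Hooley asymptotic formula} - in Sieve Methods, Exponential Sums, and their Applications in Number Theory, Cambridge University Press (1997)
\bibitem{harper}
A. J. Harper - \emph{Simple Barban-Davenport-Halberstam type asymptotics for general sequences} - arXiv:2412.19644
\bibitem{hooley}
C. Hooley - \emph{On the Barban-Davenport-Halberstam theorem I} - Journal f\"ur die reine und angewandte Mathematik, 274/275 (1975)
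\bibitem{mont}
H. L. Montgomery - \emph{Primes in arithmetic progressions} - Michigan Mathematical Journal, 17 (1970)
\bibitem{mot}
Y. Motohashi - \emph{On the distribution of the divisor function in arithmetic progressions} - Acta Arithmetica, 22 (1973)
\bibitem{parry}
T. Parry - \emph{A Montgomery-Hooley theorem for the $k$-fold divisor function} - arXiv:2302.11045 (February 2023)
\bibitem{pv}
P. Pongsriiam and R. C. Vaughan - \emph{The divisor function on residue classes II} - Acta Arithmetica, 182 (2018)
\bibitem{rs}
B. Rodgers and K. Soundararajan - \emph{The variance of divisor sums in arithmetic progressions} - Forum Mathematicum, 30 (2018)
\bibitem{sz}
Q. Sun and Q. Zhang - \emph{The variance of isobaric automorphic coefficients in arithmetic progressions} - arXiv:2611.38530
\bibitem{titch}
E. C. Titchmarsh - \emph{The theory of the Riemann zeta-function} (2nd edition) - Clarendon Press, Oxford (1986)
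\end{thebibliography}
\end{document}
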